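\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Relativistic dynamical tides to all orders in frequency: exact response and calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical tidal response of a black hole depends on how a perturbation is split into a tidal field and an induced field. In this work we determine it to all orders in frequency for subextremal Kerr black holes, at every multipole order, for scalar, electromagnetic and gravitational fields. We prove that it solves a renormalization-group equation with rational coefficients and a rational initial value, evaluated at one complex logarithm that we give in terms of gamma functions. Its low-frequency expansion converges. For $\ell\ge2$ we construct a calibration, independent of the master variable, in which the response is an explicit function of the renormalized angular momentum. With a suitable frequency-dependent subtraction radius, the dynamical Love numbers then vanish at \emph{every} order, and one elementary function generates all the dissipation numbers. With a fixed radius and rational subtractions, the known vanishing at order $\omega^2$ for a Schwarzschild black hole cannot extend to order $\omega^4$, except possibly at one multipole. The closed form recently proposed by Solon follows as the leading approximation of the nonrotating case.
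\end{abstract}

\maketitle

\section{Introduction}
\subsection{Tidal effects in compact binaries}

Each member of an inspiralling binary is deformed by its companion, and the deformation changes the phase of the emitted gravitational waves~\cite{FH}. At linear order the effect is described by a response function of the frequency $\omega$. Its static real part gives the tidal Love numbers, which vanish for black holes (BHs) in General Relativity~\cite{BP,LC,Chia}. The higher terms of its real part are the {\it dynamical tidal Love numbers} (dTLNs). Its imaginary part gives the {\it tidal dissipation numbers} (TDNs).

The response depends on a convention for separating the tidal field from the induced field~\cite{Gralla,Poisson,HRY}, and at nonzero frequency it runs logarithmically with distance~\cite{CDS,SZI}. Katagiri, Yagi and Cardoso~\cite{KYC} fixed the convention by a calibration in which the $\cO(\omega^2)$ dTLNs of a Schwarzschild BH vanish for every $\ell$ and both parities, as conjectured by Poisson~\cite{Poisson}. They also reported $\cO(\omega^3)$ TDNs for $\ell=2,3$. Finite $\cO(\omega^2)$ terms have since been obtained in other conventions, including those of worldline effective field theory (EFT)~\cite{CDGP,CGJRS,Kobayashi}.

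Two lines of work reach higher orders. The first concerns the running. It is governed by a traceless $2\times2$ matrix with eigenvalues $\pm(\nu-\ell)$, where $\nu$ is the renormalized angular momentum~\cite{CCIS,ILPZ,CSZ}. Garcia-Saenz~\cite{GS} proved this structure, as a formal series, on general static spherical backgrounds. The running is the same for all bodies, so it does not determine the BH value.

The second concerns that value. Kosmopoulos, Perrone and Solon~\cite{KPS} found a pattern of zeta values in the scalar response and conjectured that it persists. Solon~\cite{Solon} then gave a closed form for Schwarzschild BHs, which contains the first two orders in $\omega$ at fixed $\omega^2\ln R$, with $R$ the subtraction radius. Its zeta values were obtained from a matching argument with Coulomb waves and checked at finite order. For Kerr BHs the response has been matched only at the first orders in frequency~\cite{SZI,CSHS}, and Ref.~\cite{Solon} leaves the rotating case open.

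\subsection{Purpose of this work}

We remove the restrictions to low orders, to leading logarithms and to zero rotation. We prove the following for $|a|<M$.
\begin{enumerate}
\item The BH response has an exact closed form, Eq.~\eqref{eq:exact}, in a class of schemes that includes those obtained by reading off coefficients of powers of $r$. All transcendental terms come from the single function $T$ in Eq.~\eqref{eq:T}, and the frequency expansion converges.
\item For $\ell\geq2$ there is a calibration in this class for which the BH response is fully explicit, Eq.~\eqref{eq:fBH}.
\item A choice of radius $R(\omega)$ then makes all dTLNs vanish, and the TDNs are generated by Eq.~\eqref{eq:zero}. This extends the main result of Ref.~\cite{KYC} to all orders and to Kerr BHs.
\item For Schwarzschild BHs, a fixed radius and rational subtractions cannot achieve this beyond $\cO(\omega^2)$, except possibly for one $\ell$.
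\end{enumerate}

The gamma functions in $T$ are familiar from the Mano--Suzuki--Takasugi (MST) solution~\cite{MST,ST} and from conformal-block connection formulas~\cite{Bonelli,Bautista}. There they multiply infinite series, and the limit of integer $\ell$ is singular term by term. Our contribution is to work directly at integer $\ell$ and to show that the remaining factor is a regular, convergent, rational change of basis. The method adapts the reduction of Feynman-integral equations to a canonical Fuchsian form~\cite{Henn}. The idea of dressing the running logarithm is due to Refs.~\cite{KPS,Solon}.

\subsection{Organization of this paper}

Section~\ref{sec:pert} solves the perturbation equations at low frequency and defines the response. Section~\ref{sec:cal} introduces the calibration, and Sec.~\ref{sec:BH} treats BHs. Section~\ref{sec:log} discusses the running and derives Solon's formula. We conclude in Sec.~\ref{sec:sum}. The longer proofs are in the appendices. We set $G=c=1$ and take the time dependence $e^{-i\omega t}$.

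\section{Perturbations of a tidally deformed body}\label{sec:pert}
\subsection{Radial equation}

Consider a body whose exterior is a Kerr geometry with $|a|<M$. For $a=0$ this includes every spherical star. Define $\chi=a/M$, $\kappa=\sqrt{1-\chi^2}$, $d=r_+-r_-=2M\kappa$ and
\begin{equation}
x=\frac{r-r_+}{d},\qquad \eps=2M\omega,\qquad \tau=\frac{\eps-m\chi}{\kappa},\qquad \eps_\pm=\frac{\eps\pm\tau}{2}.
\end{equation}
We study the equation
\begin{equation}\label{eq:master}
{\cal L}\phi:=\left[x(1+x)\phi'\right]'+\left[-\frac{\theta_+^2}{x}+\frac{\theta_-^2}{1+x}-\ell(\ell+1)+U\right]\phi=0,\qquad \theta_\pm=j_\pm+i\eps_\pm ,
\end{equation}
with integer $\ell\geq\max(|s|,|m|)$, in two cases.

In the {\it Teukolsky case}, $s=0,\pm1,\pm2$, and $\phi$ is $[x(1+x)]^{s/2}$ times the radial Teukolsky function~\cite{Teuk}. Then $j_\pm=s/2$ and
\begin{equation}
U=\eps^2\kappa^2x(1+x)+\eps\kappa(\eps+is)(1+2x)+\eps^2\left(2-\tfrac14\chi^2\right)+\ell(\ell+1)-{\cal E}.
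\end{equation}
The spheroidal eigenvalue ${\cal E}=\ell(\ell+1)+\cO(a\omega)$ is a convergent series in $a\omega$ with rational coefficients~\cite{Seidel}.

In the {\it Regge--Wheeler (RW) case}, $a=0$, $s=0,1,2$, and $r\phi$ is the RW function. Then $j_+=0$, $j_-=s$ and $U=\eps^2(x^2+3x+3)$. Even-parity gravitational perturbations follow from this case by Chandrasekhar's transformation~\cite{Chandra}.

In both cases the solution that is ingoing at a BH horizon behaves as $x^{-\theta_+}$.

We use the following known facts~\cite{MST,ST,Castro,Nasipak}. Continuation along a loop enclosing $x=0$ and $x=-1$ acts on solutions with eigenvalues $e^{\pm2\pi i\nu}$. The exponent $\nu$ is the same for $s$ and $-s$, and for the two cases. It is real for small real $\eps$ and tends to $\ell$ as $\eps\to0$. For $\ell\geq1$, with $\Lambda=\ell(\ell+1)$,
\begin{equation}\label{eq:nu}
\delta:=\nu-\ell=\nu_2\eps^2+\cO(\eps^3),\qquad
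\nu_2=-\frac{15\Lambda^2-11\Lambda+6s^2(\Lambda-1)+3s^4}{2\Lambda(2\ell+1)(4\Lambda-3)}<0 .
\end{equation}
Higher orders follow from the MST continued fraction.

Let $\mathbb K=\mathbb Q(i,\chi,\kappa)$, with $\mathbb K=\mathbb Q(i)$ for $a=0$. A {\it rational series} is a convergent power series in $\eps$ with coefficients in $\mathbb K$. It is {\it even} if it is a series in $\eps^2$ with coefficients in $\mathbb Q$. We also write ${\cal R}=\mathbb K[x,x^{-1},(1+x)^{-1}]$ and $h=x^{j_+}(1+x)^{j_-}$.

\subsection{Static solutions}

At $\eps=0$ one has $i\eps_\pm=\pm\gamma$, where $\gamma=-im\chi/(2\kappa)$. Appendix~\ref{app:static} constructs a static tidal solution $\phi_T$ and a static response solution $\phi_R$ of the form
\begin{equation}\label{eq:static}
(\phi_T,\phi_R)=(u_0,u_1)\,e^{A\ln(1+1/x)},\qquad A=\begin{pmatrix}0&1\\ \gamma^2&0\end{pmatrix},\qquad hu_0,\,hu_1\in{\cal R}.
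\end{equation}
At large $x$ they behave as $\phi_T\simeq x^\ell$ and $\phi_R\simeq Cx^{-\ell-1}$, with
\begin{equation}\label{eq:C}
C_{\rm Teuk}=(-1)^s\frac{(\ell+s)!\,(\ell-s)!}{(2\ell)!\,(2\ell+1)!}\prod_{k=1}^{\ell}\left(k^2+\frac{m^2\chi^2}{\kappa^2}\right),\qquad
C_{\rm RW}=\frac{[(\ell+s)!\,(\ell-s)!]^2}{(2\ell)!\,(2\ell+1)!}.
\end{equation}
The static ingoing solution is $\phi_T+\gamma\phi_R$. This is the known, purely dissipative static response of a Kerr BH~\cite{LC,Chia}.

\subsection{Low-frequency expansion}

The following theorem, proved in Appendix~\ref{app:normal}, replaces the order-by-order integration of Eq.~\eqref{eq:master}. Let $\vec\phi=(\phi,\,x(1+x)\phi')^{\rm T}$. Let ${\cal K}$ be the region $\frac14\le|x|\le x_0$, $|1+x|\geq\frac14$, for any fixed $x_0>2$.

\begin{theorem}\label{th:normal}
For small $|\eps|$ there is an invertible matrix $P(x,\eps)$ such that $\vec\phi=PY$ turns Eq.~\eqref{eq:master} into
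\begin{equation}\label{eq:KZ}
Y'=\left(\frac{A_+}{x}+\frac{A_-}{1+x}\right)Y ,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $hP$ is holomorphic in $\eps$ and in $x$ inside ${\cal K}$. Its Taylor coefficients in $\eps$ have entries in ${\cal R}$, and the first row of $P(x,0)$ is $(u_0,u_1)$.
\item[(b)] $A_\pm$ are traceless rational series with $A_\pm(0)=\mp A$. With $N:=A_++A_-$,
\begin{equation}\label{eq:squares}
A_\pm^2=-\eps_\pm^2,\qquad N^2=\delta^2 .
\end{equation}
\item[(c)] The ingoing solution is $Y=x^{-i\eps_+}[v+\cO(x)]$, where $A_+v=-i\eps_+v$, $v=(1,v_2)^{\rm T}$, and $v_2=\gamma+\cO(\eps)$ is a rational series.
\item[(d)] In the RW case, $P$ and $A_\pm$ are even.
\end{enumerate}
\end{theorem}

Each Taylor coefficient of $P$, $A_\pm$ and $v$ is obtained by a finite linear recursion, without integrals.

\subsection{Tidal and induced moments}

For $|x|>1$ the solutions of Eq.~\eqref{eq:KZ} are $Y=(1+\sum_{k\ge1}Y_kx^{-k})\,x^Nc$, with $c$ a constant vector and
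\begin{equation}
kY_k+[N,Y_k]=\sum_{j=1}^k(-1)^{j-1}A_-Y_{k-j},\qquad Y_0=1 .
\end{equation}
Since $N=\cO(\eps)$, the $Y_k$ are rational series. Every exterior solution therefore has the form
\begin{equation}\label{eq:w}
\phi=w(x,\eps)\,x^Nc,\qquad w=(w_1,w_2),\qquad w(x,0)=(\phi_T,\phi_R).
\end{equation}
Here $w$ is a Laurent series in $x$ whose coefficients are rational series. It has finitely many positive powers of $x$ at each order in $\eps$. All logarithms come from $x^N$, as found in Ref.~\cite{GS} for spherical backgrounds.

We define the tidal moment $E$, the induced moment $I$ and the response ${\cal F}$ at a radius $R$ by
\begin{equation}\label{eq:scheme}
\begin{pmatrix}E\\ I\end{pmatrix}=S(\eps)\left(\frac Rd\right)^{N}c,\qquad f=\frac IE,\qquad {\cal F}=\frac C2f .
\end{equation}
The matrix $S$ is the scheme. We call the scheme {\it rational} if $S$ is a rational series with $S(0)=1$. For $a=0$ we call it {\it even} if $S$ is even in the RW case. We absorb $S$ by $P\to PS^{-1}$, $A_\pm\to SA_\pm S^{-1}$ and $v\to Sv$, rescaled to have first component one. Theorem~\ref{th:normal}(a)--(c) then holds in every rational scheme, and (d) holds in every even one.

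Rational schemes include the usual prescription in which one expands $\phi$ in $\eps$ and $1/x$, writes the logarithms as $\ln(xd/R)$, drops them, and reads off $E$ and $CI$ from the powers $x^\ell$ and $x^{-\ell-1}$. Indeed, $S$ is then built from four Laurent coefficients of $w$. Its static value is lower triangular, and a constant rational redefinition sets it to $1$. This redefinition is the standard convention that the static tidal field is $\phi_T$.

The same argument applies in a shifted radial coordinate, such as the harmonic one. It also applies to any nondegenerate combination $\alpha\phi+\beta\phi'$, with $\alpha,\beta$ rational in $x$ and polynomial in $\eps$ over $\mathbb K$. In each case the new Laurent coefficients are contour integrals over a large circle in ${\cal K}$, and are again rational series. This covers the Zerilli function and the metric function $H$ of Refs.~\cite{HRY,KYC}. Only the static constant $C$ changes. For $H$ it equals $C_{\rm Teuk}$ at $a=0$, $s=2$, which is the leading TDN of Ref.~\cite{KYC}.

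\section{Calibration of the response function}\label{sec:cal}
\subsection{Determination of the basis}

Appendix~\ref{app:N} proves the following estimate.

\begin{lemma}\label{lem:N}
For $\ell\ge1$ there is a rational scheme, even in the RW case, in which $N_{12}=\cO(\eps^{2\ell+1})$ and $N_{11}=\nu_2\eps^2+\cO(\eps^3)$.
\end{lemma}

It allows us to fix the remaining freedom at all orders at once.

\begin{theorem}\label{th:cal}
For $\ell\geq2$ there is a rational scheme, even in the RW case, in which
\begin{equation}\label{eq:cal}
A_+=\begin{pmatrix}0&-1\\ \eps_+^2&0\end{pmatrix},\qquad
N=\begin{pmatrix}\delta&0\\ \eps\tau-\delta^2&-\delta\end{pmatrix},\qquad
v=\begin{pmatrix}1\\ i\eps_+\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
Start from the scheme of Lemma~\ref{lem:N}. There $\delta^2=N_{11}^2+N_{12}N_{21}$ with $N_{12}N_{21}=\cO(\eps^6)$, so $\delta=N_{11}[1+\cO(\eps^2)]$ is a rational series. Set
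\begin{equation}
e_2=\left(-\frac{N_{12}}{N_{11}+\delta},\;1\right)^{\rm T},\qquad e_1=-A_+e_2 .
\end{equation}
Both vectors are rational series, and they reduce to the standard basis at $\eps=0$. Take them as the new basis. From $A_+^2=-\eps_+^2$ we get $A_+e_1=\eps_+^2e_2$, which gives $A_+$ and $v$. From $Ne_2=-\delta e_2$ and $\tr N=0$ we get all entries of $N$ except $N_{21}$. Finally, Eq.~\eqref{eq:squares} gives
\begin{equation}\label{eq:constraint}
-\eps_-^2=(N-A_+)^2=\delta^2-\eps_+^2-\tr(NA_+).
\end{equation}
Here $\tr(NA_+)=-N_{21}$ and $\eps_+^2-\eps_-^2=\eps\tau$, which gives $N_{21}$.
\end{proof}

We call this the {\it calibrated} scheme and write $\tilde f$ for its response. It is fixed by the exterior geometry and applies to any body.

\subsection{Advantages of the calibrated response}

First, $\tilde f$ does not depend on the master variable. Split the ingoing solution as $\phi_\nu+\phi_{-\nu-1}$, where the two terms have multipliers $e^{\pm2\pi i\nu}$ around the large loop. They correspond to the eigenvectors of $N$, for which $\tilde f=f_*:=(\eps\tau-\delta^2)/(2\delta)$ and $\tilde f=\infty$. A body with exterior solution $\phi_\nu+X\phi_{-\nu-1}$ therefore has
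\begin{equation}\label{eq:body}
\tilde f=f_*+X\,(\tilde f_{\rm BH}-f_*).
\end{equation}
The BH value $\tilde f_{\rm BH}$ is determined by Eq.~\eqref{eq:cal} and is computed below. The transformations between the Teukolsky, RW, Zerilli and metric variables are single valued on the loop and preserve the ingoing solution, so they leave $X$ unchanged. In particular, $\tilde f_{\rm BH}$ is the same in both parities.

Second, $\tilde f$ is tied to observables. In the MST formalism $\phi_\nu$ and $\phi_{-\nu-1}$ are Coulomb series with coefficients $K_\nu$ and $K_{-\nu-1}$~\cite{ST}. The scattering amplitudes of any body are thus the BH amplitudes with $K_{-\nu-1}$ replaced by $XK_{-\nu-1}$, where $X$ follows from Eq.~\eqref{eq:body}.

Third, for small real $\eps$ the energy flux into the body is a body-independent multiple of $|E|^2\,{\rm Im}\tilde f$ (Appendix~\ref{app:flux}). Hence ${\rm Re}\tilde f$ is the conservative response and ${\rm Im}\tilde f$ is the dissipative one. This holds even in the Kerr case, where the Teukolsky equation is complex.

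\section{Dynamical tides of a black hole}\label{sec:BH}
\subsection{Response in any rational scheme}

Define the {\it dressed logarithm}
\begin{equation}\label{eq:T}
T=\ln\frac dR+\frac1{2\delta}\ln\frac{\Gamma(1-2\delta)\,\Gamma(1+\delta-i\eps)\,\Gamma(1+\delta-i\tau)}{\Gamma(1+2\delta)\,\Gamma(1-\delta-i\eps)\,\Gamma(1-\delta-i\tau)} .
\end{equation}
It is even in $\delta$, and hence analytic at $\eps=0$. In terms of polygamma functions,
\begin{equation}\label{eq:Tseries}
T=\ln\frac dR+\sum_{k\geq0}\frac{\delta^{2k}}{(2k+1)!}\left[\psi^{(2k)}(1-i\eps)+\psi^{(2k)}(1-i\tau)-2^{2k+1}\psi^{(2k)}(1)\right].
\end{equation}

\begin{theorem}\label{th:exact}
For every $\ell$, in every rational scheme and for small $|\eps|$, the BH moments obey $(E,I)^{\rm T}\propto e^{-TN}v$. That is,
\begin{equation}\label{eq:exact}
f_{\rm BH}=\frac{v_2-(N_{21}-N_{11}v_2)\,\delta^{-1}\tanh(\delta T)}{1-(N_{11}+N_{12}v_2)\,\delta^{-1}\tanh(\delta T)} ,
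\end{equation}
where $N_{ij}$ and $v_2$ are rational series. The expansion of $f_{\rm BH}$ in $\omega$ has a nonzero radius of convergence.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:KZ} reads $x(1+x)Y'=(xN+A_+)Y$. The matrix $xN+A_+$ is traceless, so its square is a scalar polynomial of degree at most two. By Eq.~\eqref{eq:squares}, this polynomial has $x^2$ coefficient $\delta^2$ and takes the values $-\eps_+^2$ at $x=0$ and $-\eps_-^2$ at $x=-1$. Differentiating once more gives
\begin{equation}
[x(1+x)Y']'+\left[\frac{\eps_+^2}{x}-\frac{\eps_-^2}{1+x}-N(N+1)\right]Y=0 .
\end{equation}
Project this on a left eigenvector of $N$ with eigenvalue $z=\pm\delta$. The result is a scalar hypergeometric equation, whose solution behaving as $x^{-i\eps_+}$ is
\begin{equation}
x^{-i\eps_+}(1+x)^{-i\eps_-}\,{}_2F_1(-z-i\eps,\,1+z-i\eps;\,1-2i\eps_+;\,-x).
\end{equation}
The coefficient of $x^z$ at large $x$ follows from Eq.~(15.8.2) of Ref.~\cite{DLMF}. For $|\delta|<\frac12$ this coefficient, times the projection of $v$, is the projection of $c$. Therefore
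\begin{equation}\label{eq:c}
c=\Gamma(1-2i\eps_+)\,{\cal G}(N)\,v,\qquad {\cal G}(z)=\frac{\Gamma(1+2z)}{\Gamma(1+z-i\eps)\,\Gamma(1+z-i\tau)} .
\end{equation}
The case $\delta=0$ follows by continuity. The two eigenvalues of $(R/d)^N{\cal G}(N)$ have the ratio $e^{2\delta T}$, so this matrix is proportional to $e^{-TN}=\cosh(\delta T)-N\delta^{-1}\sinh(\delta T)$. This gives Eq.~\eqref{eq:exact}. All its ingredients are analytic at $\eps=0$, where its denominator equals one.
\end{proof}

As a check, for $a=0$ Eq.~\eqref{eq:c} predicts that the only transcendental constant at $\cO(\eps^2)$ is $-\pi^2\eps^2/6$ times the static solution. The explicit scalar solutions for $\ell=0,1,2$ in Sec.~2.1 of Ref.~\cite{CGJRS} have exactly this term.

\subsection{Calibrated response}

Let $\ell\geq2$. Inserting Eq.~\eqref{eq:cal} into Eq.~\eqref{eq:exact} gives
\begin{equation}\label{eq:fBH}
\boxed{\;\tilde f_{\rm BH}=\frac{i(\eps+\tau)}{2}+(\delta+i\eps)(\delta+i\tau)\,\frac{e^{2\delta T}-1}{2\delta}\;}
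\end{equation}
Both $\ell$ and $s$ enter only through $\delta$.

The dissipative part has a product form. For real $\eps$, the system~\eqref{eq:KZ} is real and traceless, so ${\rm Im}(\bar Y^1Y^2)$ is constant, where $Y^1,Y^2$ are the components of $Y$. It equals $\eps_+$ at the horizon and $|E|^2{\rm Im}\tilde f$ at large $x$. Equation~\eqref{eq:c} gives $E=(R/d)^\delta\,\Gamma(1-2i\eps_+){\cal G}(\delta)$, and hence
\begin{equation}\label{eq:Im}
{\rm Im}\tilde f_{\rm BH}=\frac{\sinh2\pi\eps_+}{2\pi}\left(\frac dR\right)^{2\delta}\left|\frac{\Gamma(1+\delta-i\eps)\,\Gamma(1+\delta-i\tau)}{\Gamma(1+2\delta)}\right|^2 .
\end{equation}
Its sign is that of $\eps_+\propto\omega-m\Omega_H$, with $\Omega_H$ the horizon angular velocity, as superradiance requires.

For a Schwarzschild BH and $R=2M$, writing $\zeta_k=\zeta(k)$, Eq.~\eqref{eq:fBH} expands as
\begin{equation}\label{eq:expand}
\tilde f_{\rm BH}=i\eps+2i\zeta_2\eps^3+(4\nu_2\zeta_2-2\zeta_3)\,\eps^4-i\left(2\zeta_4-4\nu_2\zeta_3+2\nu_2^2\zeta_2\right)\eps^5+\cO(\eps^6).
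\end{equation}
There is no $\eps^2$ term for any $\ell$. We thus recover the vanishing found in Ref.~\cite{KYC}, and we see that at this radius it stops at the next conservative order.

\subsection{Zero dTLNs at all orders}

\begin{theorem}\label{th:zero}
Let $\ell\geq2$ and $|a|<M$. There is a unique real-analytic radius $R(\omega)$ near $\omega=0$ for which ${\rm Re}\tilde f_{\rm BH}$ vanishes identically. At this radius,
\begin{equation}\label{eq:zero}
\boxed{\;\tilde f_{\rm BH}=i\,\frac{\eps\tau-\delta^2}{2\delta}\;\frac{\sin2\pi\delta\,\sinh2\pi\eps_+}{\cos2\pi\delta\,\cosh2\pi\eps_+-\cosh2\pi\eps_-}\;}
\end{equation}
\end{theorem}

\begin{proof}
Since $\delta=\cO(\eps^2)$, both $\delta/\eps$ and $\delta/\tau$ are analytic and vanish at $\eps=0$. By Eq.~\eqref{eq:fBH}, ${\rm Re}\tilde f_{\rm BH}/(\eps\tau)$ is then real analytic in $\eps$ and $\ln R$. At $\eps=0$ it equals
\begin{equation}
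\ln\frac Rd-\gamma_E-{\rm Re}\,\psi\!\left(1+\frac{im\chi}{\kappa}\right),
\end{equation}
where $\gamma_E$ is Euler's constant. This has a single, simple zero in $\ln R$, and the implicit function theorem gives $R(\omega)$.

Next write $\tilde f_{\rm BH}-f_*=-(\eps-i\delta)(\tau-i\delta)e^{2\delta T}/(2\delta)$. For real $u$, the reflection formula gives
\begin{equation}
(u-i\delta)\frac{\Gamma(1+\delta-iu)}{\Gamma(1-\delta-iu)}=\frac{\pi(u^2+\delta^2)}{|\Gamma(1-\delta-iu)|^2\,\sinh\pi(u+i\delta)} .
\end{equation}
Apply this with $u=\eps$ and $u=\tau$. It shows that $\tilde f_{\rm BH}-f_*$ is a real multiple of the complex conjugate of
\begin{equation}
2\sinh\pi(\eps+i\delta)\sinh\pi(\tau+i\delta)=\cos2\pi\delta\cosh2\pi\eps_+-\cosh2\pi\eps_-+i\sin2\pi\delta\sinh2\pi\eps_+ .
\end{equation}
The condition ${\rm Re}(\tilde f_{\rm BH}-f_*)=-f_*$ fixes the multiple and gives Eq.~\eqref{eq:zero}.
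\end{proof}

For a Schwarzschild BH, $R=2M[1+(2\zeta_3-4\nu_2\zeta_2)\eps^2+\cO(\eps^4)]$, and for every $\ell\geq2$
\begin{equation}\label{eq:TDN}
\tilde{\cal F}_{\rm BH}=iM\omega\,C\left[1+\frac{\pi^2}{3}\eps^2+\left(\pi^2\nu_2^2-\frac{\pi^4}{45}\right)\eps^4+\cO(\eps^6)\right].
\end{equation}
Beyond leading order, TDNs depend on the normalization of the tidal moment. Ours differs from that of Ref.~\cite{KYC}, so the $\cO(\omega^3)$ values should not be compared directly.

The radius $R(\omega)$ does not depend on the body. The conservative response of a star, evaluated at this radius, is therefore its difference from a BH of the same mass at every order.

\subsection{Nonzero dTLNs at a fixed radius}

The radius in Theorem~\ref{th:zero} involves transcendental numbers and depends on frequency. Some such ingredient is unavoidable.

\begin{theorem}\label{th:nogo}
Let $a=0$ and $s=2$. For each $\ell\geq2$, choose any even rational scheme and any frequency-independent radius. Then ${\rm Re}f_{\rm BH}=\cO(\eps^6)$ holds for at most one $\ell$.
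\end{theorem}

\begin{proof}
We have $f=(S_{21}+S_{22}\tilde f)/(S_{11}+S_{12}\tilde f)$, with $S=1+\cO(\eps^2)$ even. Let $t=\ln(2M/R)$. Since $\tilde f_{\rm BH}=i\eps-t\eps^2+\cO(\eps^3)$, the $\eps^2$ term of $f_{\rm BH}$ can vanish only if $t\in\mathbb Q$. In that case $e^{-tN}$ is an even rational series, so we may absorb it into $S$ and set $R=2M$.

By Eq.~\eqref{eq:expand}, the $\eps^4$ coefficient of $f_{\rm BH}$ is then $4\nu_2\zeta_2-2\zeta_3$ plus a rational number. If it vanished for two multipoles, $[\nu_2(\ell)-\nu_2(\ell')]\,\zeta_2$ would be rational. But $\zeta_2$ is irrational, and
\begin{equation}
|\nu_2|=\frac{15+13/\Lambda+24/\Lambda^2}{2(2\ell+1)(4-3/\Lambda)}
\end{equation}
is rational and strictly decreasing in $\ell$. This is a contradiction.
\end{proof}

An exceptional $\ell$ would require $1$, $\pi^2$ and $\zeta(3)$ to be linearly dependent over $\mathbb Q$.

\section{Logarithmic running corrections}\label{sec:log}

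Equation~\eqref{eq:scheme} gives, for any body, the Riccati flow of Refs.~\cite{CCIS,GS}, here extended to a Kerr exterior:
\begin{equation}\label{eq:RG}
\frac{df}{d\ln R}=N_{21}-2N_{11}f-N_{12}f^2 .
\end{equation}
Theorem~\ref{th:exact} supplies the BH boundary condition: $f_{\rm BH}$ is obtained by flowing the rational value $v_2$ for the complex time $-T$. In the calibrated scheme the flow is exactly linear,
\begin{equation}
\frac{d\tilde f}{d\ln R}=\eps\tau-\delta^2-2\delta\tilde f .
\end{equation}
The leading term $\eps\tau$ is common to all rational schemes. For $a=0$ it gives $2{\cal F}\supset-C(2M\omega)^2\ln(2M/R)$, in agreement with Ref.~\cite{KYC}.

Now take $a=0$, an even rational scheme and any $\ell$. Put $\eta=i\eps$ and $t=\ln(2M/R)$. Equation~\eqref{eq:Tseries} becomes
\begin{equation}\label{eq:T0}
T=T_0+2\zeta_3\delta^2+\cO(\eps^5),\qquad T_0=t-2\sum_{k\geq2}\zeta_k\eta^{k-1}.
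\end{equation}
The function $T_0$ is the dressed logarithm of Ref.~\cite{Solon}. We draw three consequences.

{\it Zeta values.} In Eq.~\eqref{eq:exact}, each factor of $T$ comes with at least $\eta^2$. In $T$, each $\zeta_k$ comes with at least $\eta^{k-1}$. For $n\geq1$, the coefficient of $\eta^n$ in $f_{\rm BH}$ is therefore a polynomial over $\mathbb Q$ in $t,\zeta_2,\dots,\zeta_{n-1}$. Its weight is at most $n-1$, where $t$ has weight one and $\zeta_k$ has weight $k$. No other constants occur. This is the pattern observed in Ref.~\cite{KPS}.

{\it Solon's formula.} Write $N=\eps^2N^{(2)}+\cO(\eps^4)$. Equation~\eqref{eq:constraint} with $\eps_-=0$ gives $N^{(2)}_{21}=1$. At fixed $y=-\eta^2T/2$,
\begin{equation}
e^{-TN}=e^{-2yN^{(2)}}+\cO(\eta^2),\qquad v_2=\eta+\cO(\eta^2).
\end{equation}
Let $\Phi(y)$ be the solution of $\Phi'=-2(1-2N_{11}^{(2)}\Phi-N_{12}^{(2)}\Phi^2)$ with $\Phi(0)=0$. For an autonomous equation, the derivative of the solution with respect to its initial value is $\Phi'(y)/\Phi'(0)$. Hence
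\begin{equation}\label{eq:solon}
f_{\rm BH}=\Phi(y)-\tfrac12\eta\,\Phi'(y)+\cO(\eta^2).
\end{equation}
The matrix $N^{(2)}$ is the same in all even rational schemes. For $\ell\geq1$, Lemma~\ref{lem:N} thus gives $\Phi=(1-e^{4\nu_2y})/(2\nu_2)$. Replacing $T$ by $T_0$ changes $y$ only at $\cO(\eta^6)$. Up to the overall normalization, Eq.~\eqref{eq:solon} is then Eq.~(2) of Ref.~\cite{Solon}, whose $\nu^{(2)}_{\ell,s}$ is our $-\nu_2$.

{\it Beyond that formula.} Equation~\eqref{eq:exact} also contains all the terms dropped in Eq.~\eqref{eq:solon}. They are not generated by the substitution $t\to T_0$ alone. For $\ell\geq1$, that substitution in the exact flow first misses the term $2\nu_2^2\zeta_3\eta^6$. For a rotating BH the dressing changes already at leading order, since $2\psi(1-i\eps)$ splits into $\psi(1-i\eps)+\psi(1-i\tau)$. The second term depends on $m$ and on the BH spin.

\section{Summary and discussion}\label{sec:sum}

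We have shown that the low-frequency tidal problem on a Kerr exterior is equivalent, through a convergent rational transformation, to one hypergeometric system. This yields the BH response to all orders, Eq.~\eqref{eq:exact}, and a calibration in which it depends only on $\eps$, $\tau$, $\nu-\ell$ and $R/d$. All dTLNs can be set to zero by a choice of radius, which leaves the elementary response~\eqref{eq:zero}. This vanishing is a convention. The running~\eqref{eq:RG} remains, and observables such as the amplitude ratio $X$ do not depend on $R$.

Our results have several limitations. We proved convergence near $\omega=0$ without estimating its radius, and we did not treat extremal BHs. The Kerr response refers to spheroidal modes, and its conversion to Cartesian multipoles involves the mode mixing studied in Ref.~\cite{CSHS}. We have also not shown that dimensional regularization or the shell regulator of Ref.~\cite{KPS} defines a rational scheme in our sense. Relating the calibrated response to the coefficients used in waveform models requires that further matching, for which Eq.~\eqref{eq:body} provides a starting point.

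\appendix

\section{Static solutions}\label{app:static}

Set $\eps=0$ and treat $\gamma$ as a free parameter, so that $\theta_\pm=j_\pm\pm\gamma$ and $\theta_++\theta_-=s$. In the RW case we set $\gamma=0$ at the end. Equation~\eqref{eq:master} is hypergeometric, with solutions
\begin{equation}
\phi_\pm=x^{\pm\theta_+}(1+x)^{\pm\theta_-}p_\pm,\qquad
p_\pm=\frac{(1\pm2\theta_+)_{\ell\mp s}}{(\ell\pm s+1)_{\ell\mp s}}\;{}_2F_1(-\ell\pm s,\,\ell\pm s+1;\,1\pm2\theta_+;\,-x).
\end{equation}
The $p_\pm$ are monic polynomials of degree $\ell\mp s$, with coefficients in $\mathbb Q[\gamma]$. Thus $\phi_\pm\simeq x^\ell$ at large $x$, and their difference is a decaying solution. We write it as $\phi_--\phi_+\simeq2\gamma Cx^{-\ell-1}$.

Evaluating the constant $x(1+x)(\phi_-\phi_+'-\phi_-'\phi_+)$ at infinity and at zero gives
\begin{equation}
2\gamma C(2\ell+1)=2\theta_+p_+(0)p_-(0)=(-1)^{\ell+s}\frac{(\ell+s)!\,(\ell-s)!}{[(2\ell)!]^2}\prod_{k=-\ell-s}^{\ell-s}(k+2\theta_+).
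\end{equation}
The factor with $k=-2j_+$ is $2\gamma$. Cancelling it gives Eq.~\eqref{eq:C}, so $C\neq0$.

In particular, $\phi_+=\phi_-$ at $\gamma=0$. We may therefore write $h^{\mp1}p_\mp=u_0\pm\gamma u_1$, where $hu_0$ and $hu_1$ belong to ${\cal R}$ and are polynomial in $\gamma$. Then $\phi_\mp=(u_0\pm\gamma u_1)(1+1/x)^{\pm\gamma}$. The combinations
\begin{equation}
\phi_T=\frac{\phi_-+\phi_+}{2},\qquad \phi_R=\frac{\phi_--\phi_+}{2\gamma}
\end{equation}
have the form~\eqref{eq:static}, including in the limit $\gamma\to0$.

\section{Proof of Theorem~\ref{th:normal}}\label{app:normal}
\subsection{Zeroth order}

The vector $\vec\phi$ obeys a traceless first-order system with entries in ${\cal R}$ at each order in $\eps$. Let $P_0$ have the rows $u=(u_0,u_1)$ and $x(1+x)u'-uA$. By Eq.~\eqref{eq:static}, $P_0e^{A\ln(1+1/x)}$ is a static fundamental matrix, and $\det P_0=-(2\ell+1)C$ is a nonzero constant. Both $hP_0$ and $hP_0^{-1}$ therefore have entries in ${\cal R}$, and $h^2$ is a unit of ${\cal R}$. With $\vec\phi=P_0Z$,
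\begin{equation}
Z'=\left[-\frac{A}{x(1+x)}+B(x,\eps)\right]Z .
\end{equation}
Here $B=\cO(\eps)$ is traceless. It is a finite sum of rational series times matrices over ${\cal R}$.

Put $Z=(1+g)Y$ and $A_\pm=\mp A+a_\pm$. Equation~\eqref{eq:KZ} holds if
\begin{equation}\label{eq:D}
{\cal D}(g,a_+,a_-):=g'+\frac{[A,g]}{x(1+x)}+\frac{a_+}{x}+\frac{a_-}{1+x}=B(1+g)-g\left(\frac{a_+}{x}+\frac{a_-}{1+x}\right).
\end{equation}
We seek $g,a_\pm=\cO(\eps)$. We also require that $g$ have zero mean on the circle $|x|=2$.

\subsection{Higher orders}

By partial fractions, ${\cal R}$ has the basis $1$, $x^k$, $x^{-k}$, $(1+x)^{-k}$ with $k\geq1$. The condition on $g$ removes the first element. For a constant matrix $b$, the operator ${\cal D}$ acts as
\begin{align}
bx^k&\mapsto kb\,x^{k-1}+\dots,\nonumber\\
bx^{-k}&\mapsto-(kb-[A,b])\,x^{-k-1}+\dots,\\
b(1+x)^{-k}&\mapsto-(kb+[A,b])\,(1+x)^{-k-1}+\dots .\nonumber
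\end{align}
The dots denote terms of lower degree in the same family, and simple poles. The simple poles are matched by $a_\pm$.

The map $b\mapsto[A,b]$ has eigenvalues $0$ and $\pm2\gamma$, all with zero real part. Thus ${\cal D}$ is block triangular with invertible diagonal blocks, and it is a bijection onto the matrices over ${\cal R}$.

At order $\eps^n$, the right side of Eq.~\eqref{eq:D} involves only lower orders of $g$ and $a_\pm$. Hence there is a unique formal solution, with coefficients in ${\cal R}$ and $\mathbb K$, respectively. In the RW case $A$ has entries in $\mathbb Q$ and $B$ is even, so the solution is even.

\subsection{Convergence}

Let ${\cal B}$ be the Banach algebra of matrix functions that are continuous on ${\cal K}$ and holomorphic inside it, with the supremum norm. Let ${\cal B}^1$ consist of those $g\in{\cal B}$ with $g'\in{\cal B}$ and zero mean on $|x|=2$, with norm $\|g\|+\|g'\|$.

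The map
\begin{equation}
(g,a_+,a_-)\mapsto g'+\frac{a_+}{x}+\frac{a_-}{1+x},\qquad g\in{\cal B}^1,
\end{equation}
is an isomorphism onto ${\cal B}$. Indeed, $a_\pm$ are fixed by the periods around the two holes, and $g$ follows by integration. The commutator term in ${\cal D}$ is compact, because the inclusion ${\cal B}^1\subset{\cal B}$ is compact by the Arzel\`a--Ascoli theorem. So ${\cal D}$ is a Fredholm operator of index zero, and its range is closed.

By the previous subsection, the range contains all rational matrices with poles only at $0$, $-1$ and $\infty$. These are dense in ${\cal B}$ by Mergelyan's theorem. Hence ${\cal D}$ is onto, and therefore invertible.

Equation~\eqref{eq:D} is analytic in $(g,a_\pm,\eps)$, and its linearization at the origin is ${\cal D}$. The analytic implicit function theorem gives a solution that is holomorphic near $\eps=0$. Its Taylor coefficients obey the recursion above, so it is the sum of the formal solution. Setting $P=P_0(1+g)$ proves (a) and (d).

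\subsection{Exponents and the ingoing solution}

For small $\eps$ the function $\det(1+g)$ is close to one on ${\cal K}$, so it has a single-valued logarithm. Its logarithmic derivative is $-\tr A_+/x-\tr A_-/(1+x)$. Therefore $\tr A_\pm=0$.

Since $hP$ is single valued on ${\cal K}$, the functions $h\vec\phi$ and $Y$ have the same monodromy. Around $x=0$, the eigenvalues for $h\vec\phi$ are $e^{2\pi i(j_+\pm\theta_+)}=e^{\mp2\pi\eps_+}$. The eigenvalues of $A_+$ thus equal $\pm i\eps_+$ up to integers, and the integers vanish by continuity from $\eps=0$. The same argument around $x=-1$ gives $\pm i\eps_-$ for $A_-$. Around the large loop, where $h$ is single valued, it gives $\pm\delta$ for $N$. This proves (b).

For small $\eps\neq0$ the two multipliers around $x=0$ are distinct, and the ingoing solution is the one with multiplier $e^{2\pi\eps_+}$. For Eq.~\eqref{eq:KZ} this is the Frobenius solution with exponent $-i\eps_+$. Its leading vector has
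\begin{equation}
v_2=-\frac{i\eps_++(A_+)_{11}}{(A_+)_{12}} .
\end{equation}
Since $(A_+)_{12}=-1+\cO(\eps)$, this is a rational series, equal to $\gamma$ at $\eps=0$. This proves (c). \qed

\section{Proof of Lemma~\ref{lem:N}}\label{app:N}

Subtract from $w_2$ the $\cO(\eps)$ multiple of $w_1$ that removes its $x^\ell$ term. This is a rational change of scheme, and it is even in the RW case. Inserting Eq.~\eqref{eq:w} into Eq.~\eqref{eq:master} and taking the second column gives
\begin{equation}\label{eq:w2}
{\cal L}w_2+\delta^2\left(1+\frac1x\right)w_2+\left[2(1+x)\frac{d}{dx}+1\right](N_{12}w_1-N_{11}w_2)=0 .
\end{equation}
The static operator obeys ${\cal L}_0x^k=(k-\ell)(k+\ell+1)x^k+\cO(x^{k-1})$. The $\eps^j$ term of ${\cal L}$ raises the power of $x$ by at most $j$.

We claim that, for $n\leq2\ell$, the $\eps^n$ coefficients satisfy $N_{12}^{(n)}=0$ and $w_2^{(n)}=\cO(x^{n-\ell-1})$. This holds for $n=0$. If it holds at lower orders, Eq.~\eqref{eq:w2} gives
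\begin{equation}
{\cal L}_0w_2^{(n)}+N_{12}^{(n)}\left[(2\ell+1)x^\ell+\cO(x^{\ell-1})\right]=\cO(x^{n-\ell-1}).
\end{equation}
The highest power in $w_2^{(n)}$ cannot exceed $\ell$, since nothing would cancel it. The power $\ell$ is absent by construction. As $n-\ell-1<\ell$, the $x^\ell$ term forces $N_{12}^{(n)}=0$. The highest power then cannot lie strictly between $n-\ell-1$ and $\ell$ either. This proves the claim, so $N_{12}=\cO(\eps^{2\ell+1})$.

Modulo $\eps^{2\ell+1}$, Eq.~\eqref{eq:w2} now says that $w_2x^{-N_{11}}$ solves Eq.~\eqref{eq:master}. Its exponent $-\ell-1-N_{11}$ is fixed through $\cO(\eps^2)$ by the recursion for the powers $x^k$ with $k\leq1-\ell$. For $\ell\geq1$, the factor $(k-\ell)(k+\ell+1)$ vanishes in this range only at $k=-\ell-1$, where it gives the indicial condition. The result is therefore the same rational function of $\ell$ as for noninteger $\ell$, where the exponent is $-\nu-1$ by definition. Equation~\eqref{eq:nu} gives $N_{11}=\nu_2\eps^2+\cO(\eps^3)$. \qed

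The sign can be checked directly in the RW case with $\ell=s=2$. Setting $z=r/2M$ and $\phi=z^2q(z)$ gives $[z^5(z-1)q']'=-\eps^2z^7q/(z-1)$. Starting from $q=1$, one finds that $q'$ contains $-\eps^2(\frac15+\frac16+\frac17)/z$. Hence $N_{11}=-\frac{107}{210}\eps^2$ at leading order, in agreement with Eq.~\eqref{eq:nu}.

\section{Conserved flux}\label{app:flux}

Let $\eps\neq0$ be small and real, and work in the calibrated scheme. The energy flux is a conserved current $J=\vec\phi^{\,\dagger}Q(x)\vec\phi$, with $Q$ rational in $x$. In the RW case it is the Wronskian of $\phi$ and $\bar\phi$. In the Teukolsky case it is the current obtained from the Teukolsky--Starobinsky identities~\cite{TP}.

In terms of $Y$, the kernel becomes $\hat Q(x)=P(\bar x)^\dagger Q(x)P(x)$, which is single valued on ${\cal K}$. The matrices~\eqref{eq:cal} are real, so the complex conjugate of a solution of Eq.~\eqref{eq:KZ} is again a solution. Hence $Y_a^{\rm T}\hat QY_b$ is constant for any two solutions $Y_a,Y_b$, and it defines a bilinear form that is invariant under monodromy. The determinant $\det(Y_a,Y_b)$ is another such form, and it is nondegenerate.

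The monodromy is irreducible. Otherwise a common eigenvector would give $e^{\pm2\pi i\delta}=e^{2\pi(\pm\eps_+\pm\eps_-)}$ for some choice of signs, which is impossible for real $\delta$ with $0<|\delta|<\frac12$. By Schur's lemma the two forms are proportional, with a coefficient that does not depend on the solution. Finally, $x^N$ and $(R/d)^N$ are real with unit determinant. Therefore
\begin{equation}
J\propto\det(\bar Y,Y)=2i\,{\rm Im}(\bar EI)=2i\,|E|^2\,{\rm Im}\tilde f .
\end{equation}

\begin{thebibliography}{99}
\bibitem{FH} \'E.~\'E. Flanagan and T. Hinderer, Phys. Rev. D {\bf 77}, 021502 (2008).
\bibitem{BP} T. Binnington and E. Poisson, Phys. Rev. D {\bf 80}, 084018 (2009); T. Damour and A. Nagar, Phys. Rev. D {\bf 80}, 084035 (2009).
\bibitem{LC} A. Le Tiec and M. Casals, Phys. Rev. Lett. {\bf 126}, 131102 (2021).
\bibitem{Chia} H.~S. Chia, Phys. Rev. D {\bf 104}, 024013 (2021).
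\bibitem{Gralla} S.~E. Gralla, Class. Quantum Grav. {\bf 35}, 085002 (2018).
\bibitem{Poisson} E. Poisson, Phys. Rev. D {\bf 103}, 064023 (2021).
\bibitem{HRY} A. Hegade K.~R., J.~L. Ripley and N. Yunes, Phys. Rev. D {\bf 109}, 104064 (2024).
\bibitem{CDS} S. Chakrabarti, T. Delsate and J. Steinhoff, arXiv:1304.2228.
\bibitem{SZI} M.~V.~S. Saketh, Z. Zhou and M.~M. Ivanov, Phys. Rev. D {\bf 109}, 064058 (2024).
\bibitem{KYC} T. Katagiri, K. Yagi and V. Cardoso, {\it On relativistic dynamical tides: subtleties and calibration}, arXiv:2409.18034.
\bibitem{CDGP} S. Chakraborty, V. De Luca, L. Gualtieri and P. Pani, Phys. Rev. D {\bf 112}, 104015 (2025).
\bibitem{CGJRS} O. Combaluzier-Szteinsznaider, D. Glazer, A. Joyce, M.~J. Rodriguez and L. Santoni, JHEP {\bf 06}, 032 (2026), arXiv:2511.02372.
\bibitem{Kobayashi} H. Kobayashi, S. Mukohyama, N. Oshita, K. Takahashi and V. Yingcharoenrat, Phys. Rev. D {\bf 113}, 084011 (2026).
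\bibitem{CCIS} S. Caron-Huot, M. Correia, G. Isabella and M. Solon, Phys. Rev. Lett. {\bf 135}, 191601 (2025).
\bibitem{ILPZ} M.~M. Ivanov, Y.-Z. Li, J. Parra-Martinez and Z. Zhou, Phys. Rev. Lett. {\bf 135}, 141401 (2025).
\bibitem{CSZ} C.-H. Chang, C.-H. Shen and Z. Zhou, arXiv:2604.14112.
\bibitem{GS} S. Garcia-Saenz, {\it The Love for three logarithms: universal running of dynamical Love numbers}, arXiv:2610.01152.
\bibitem{KPS} D. Kosmopoulos, D. Perrone and M. Solon, Phys. Rev. Lett. {\bf 136}, 211401 (2026), arXiv:2512.04002.
\bibitem{Solon} M.~P. Solon, {\it Universal closed form for dynamical Love numbers of black holes}, arXiv:2606.19281.
\bibitem{CSHS} S. Chakraborty, M.~V.~S. Saketh, T. Hinderer and J. Steinhoff, arXiv:2605.00693.
\bibitem{MST} S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. {\bf 95}, 1079 (1996); {\bf 96}, 549 (1996).
\bibitem{ST} M. Sasaki and H. Tagoshi, Living Rev. Relativ. {\bf 6}, 6 (2003).
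\bibitem{Bonelli} G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, Phys. Rev. D {\bf 105}, 044047 (2022).
\bibitem{Bautista} Y.~F. Bautista, G. Bonelli, C. Iossa, A. Tanzini and Z. Zhou, Phys. Rev. D {\bf 109}, 084071 (2024).
\bibitem{Henn} J.~M. Henn, Phys. Rev. Lett. {\bf 110}, 251601 (2013).
\bibitem{Teuk} S.~A. Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).
\bibitem{Seidel} E. Seidel, Class. Quantum Grav. {\bf 6}, 1057 (1989).
\bibitem{Chandra} S. Chandrasekhar, {\it The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{Castro} A. Castro, J.~M. Lapan, A. Maloney and M.~J. Rodriguez, Class. Quantum Grav. {\bf 30}, 165005 (2013).
\bibitem{Nasipak} Z. Nasipak, arXiv:2412.06503.
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.
\bibitem{TP} S.~A. Teukolsky and W.~H. Press, Astrophys. J. {\bf 193}, 443 (1974).
\end{thebibliography}

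\end{document}
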